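\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}

\title{$(T)$-structures and Frobenius metrics over $F$-manifolds: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We study the existence and the classification of $(T)$-structures, $(TE)$-structures and Frobenius metrics over a given germ of $F$-manifolds. For every algebraic system of partial differential equations we construct an $F$-manifold with Euler field whose $(T)$-structures have a gauge invariant which ranges exactly over the solutions of the system. Every solution is realized by a $(TE)$-structure. For every linear system we construct an $F$-manifold with Euler field and Frobenius tangent algebras which underlies a Frobenius manifold if and only if the system is solvable. It follows that, already in a fixed dimension, no algorithm decides whether a polynomial germ of $F$-manifolds carries a $(T)$-structure, a $(TE)$-structure, a flat structure or a Frobenius metric. It also follows that such a germ can have a Frobenius metric given by formal power series and no holomorphic one.

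\section{Introduction}

An $F$-manifold \cite{HM} is a complex manifold with a commutative, associative, unital multiplication on its tangent bundle, subject to one integrability condition. Every Frobenius manifold \cite{Dub} has such a multiplication. In singularity theory the multiplication is available from the start and the work lies in finding the metric. The known route passes through meromorphic connections. One first constructs a $(T)$-structure over the $F$-manifold, or a $(TE)$-structure when there is an Euler field. From it one extracts a flat structure in the sense of Manin \cite{Man} and, given a suitable pairing, a metric (see \cite{Hbook,DH3}).

This leads to two basic questions. Which germs of $F$-manifolds carry these structures? How can the structures over a given germ be classified? David and Hertling began a systematic study in \cite{DH1}, where they found formal normal forms for $(T)$-structures in dimension two. The corresponding $(TE)$-structures were classified in \cite{DH2,DH3,He21}. In higher dimensions there are results for special classes. Frobenius metrics on regular $F$-manifolds are described by initial conditions \cite{DH0}, and $F$-manifolds with a cyclic vector field carry compatible, not necessarily flat, connections \cite{AL}. There are also general necessary conditions. A Frobenius metric forces the tangent algebras to be Frobenius algebras. A $(T)$-structure forces both the ideal of the analytic spectrum and its radical to be closed under the Poisson bracket (see \cite{HMT} and \cite[Theorem 6.7]{DH3}). How far the latter conditions are from being sufficient is left open in \cite[Remarks 2.13 (vi)]{DH3}.

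In this paper we show that the two questions contain the local theory of arbitrary algebraic partial differential equations. Our results are the following.

\begin{itemize}
\item[a)] For any system $\Sigma$ of such equations there is a germ $M_\Sigma$ of $F$-manifolds with Euler field with this property: certain coefficients of the connection form of a $(T)$-structure over $M_\Sigma$ are gauge invariants, and their possible values are exactly the solutions of $\Sigma$. The same holds for $(TE)$-structures and for flat structures (Theorem \ref{main-T}).

\item[b)] For any linear, possibly inhomogeneous, system $\Sigma$ there is a germ $M'_\Sigma$ of $F$-manifolds with Euler field which has a Frobenius metric if and only if $\Sigma$ has a solution. This germ always has a metric which satisfies all axioms of a Frobenius manifold except possibly flatness (Theorem \ref{main-F}).

\item[c)] The existence of each of these structures is algorithmically undecidable, even within a one-parameter family of polynomial $F$-manifolds (Theorem \ref{undec}). Existence over the formal completion does not imply holomorphic existence (Theorem \ref{div}).
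\end{itemize}

All our $F$-manifolds satisfy the two conditions on the analytic spectrum, because their reduced spectrum is the graph of an exact $1$-form. Thus the known necessary conditions cannot be completed to an effective criterion. The germs are globally nilpotent, like the germ $\mathcal N_2$ of \cite{DH1}. We prove nothing about generically semisimple germs.

The results are in the spirit of the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}. The idea of adding variables to a nilpotent algebra in order to remove unwanted deformations was used by Jelisiejew \cite{Je} for Hilbert schemes of points. Our construction is different and uses configurations of subspaces, in the manner of Gelfand and Ponomarev \cite{GP}. The passage from Diophantine equations to linear differential equations is due to Denef and Lipshitz \cite{DL}.\\

{\bf Structure of the paper.} Section \ref{prel} fixes notation. In Section \ref{diff} we turn a differential system into the problem of making finitely many matrix-valued $1$-forms closed by a common conjugation. In Section \ref{rigid} we place these forms inside a Higgs field which is rigid enough that the conjugation can be recovered from any compatible connection. Sections \ref{sect-T} and \ref{sect-F} prove a) and b), and Section \ref{conseq} deduces c).

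\section{Preliminary material}\label{prel}

\begin{notation}{\rm All manifolds are germs at the origin of complex vector spaces. Functions and forms are holomorphic unless stated otherwise. For a $1$-form $B$ we write $B_a:=B(\partial_a)$. For matrix-valued $1$-forms $B,B'$ and a matrix-valued function $U$ we put
$$
[B,B']:=B\wedge B'+B'\wedge B,\qquad [U,B]:=UB-BU.
$$
If $B$ acts on a direct sum, then $B_{W',W}$ is its block from the summand $W$ to the summand $W'$. Symmetric $2$-tensors are identified with quadratic forms, and a product of $1$-forms without the sign $\wedge$ is the product of their values.}
\end{notation}

A commutative, associative multiplication $\circ$ on $TM$ with unit field $e$ makes $M$ an {\it $F$-manifold} if
\begin{equation}\label{F}
L_{X\circ X'}(\circ)=X\circ L_{X'}(\circ)+X'\circ L_X(\circ)
\end{equation}
for all vector fields $X,X'$. The difference of the two sides is a tensor, so it suffices to check coordinate fields. An {\it Euler field} is a vector field $E$ with $L_E(\circ)=\circ$. The $F$-manifold is {\it globally nilpotent} if multiplication by any tangent vector has a single eigenvalue. We denote by $C$ the Higgs field, $C_X:=X\circ$.

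A torsion-free connection $D$ on $TM$ is {\it potential} if $D(\circ)$ is symmetric in its three arguments. Equivalently, its connection matrix $\Omega$ satisfies $dC+[C,\Omega]=0$. The existence of a potential connection implies (\ref{F}), see \cite[Theorem 2.14]{Hbook}. A {\it flat structure} is a flat potential connection with $De=0$. It is {\it compatible with $E$} if the endomorphism $DE$ is parallel. A {\it Frobenius metric} is a nondegenerate, symmetric, multiplication invariant form whose Levi-Civita connection is a flat structure.

We use $(T)$ and $(TE)$-structures as defined in \cite{DH1}. Such a structure {\it over an $F$-manifold} is required to satisfy the unfolding condition and to induce the given multiplication (and Euler field). A primitive section identifies the restriction of its bundle to $\{0\}\times M$ with $TM$. In a trivialization which extends the coordinate frame of $TM$, the connection form of a $(T)$-structure is
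\begin{equation}\label{adapted}
z^{-1}A,\qquad A=\sum_{k\geq 0}A(k)z^k,\qquad A(0)=C,
\end{equation}
where the $A(k)$ are matrix-valued $1$-forms on $M$. We always use such trivializations. Flatness means $z\,dA+A\wedge A=0$. A {\it formal} $(T)$-structure is a series (\ref{adapted}) with this property, which need not converge in $z$. We only need the first three equations:
\begin{align}
\label{f1}& dC+[C,A(1)]=0,\\
\label{f2}& dA(1)+A(1)\wedge A(1)+[C,A(2)]=0,\\
\label{f3}& dA(2)+[A(1),A(2)]+[C,A(3)]=0.
\end{align}

A formal gauge isomorphism $T=T(0)(1+zK+\cdots)$ replaces $A$ by $\tilde A=T^{-1}AT+zT^{-1}dT$. Since $A(0)=\tilde A(0)=C$, the matrix $T(0)$ commutes with every $C_X$. Hence it is the multiplication by the invertible vector field $T(0)e$, and
\begin{equation}\label{gauge}
\tilde A(1)=T(0)^{-1}A(1)T(0)+T(0)^{-1}dT(0)+CK-KC.
\end{equation}

A flat structure $D$ defines the $(T)$-structure $D+z^{-1}C$. If $D$ is compatible with $E$, then $\nabla_{\partial_z}:=\partial_z-z^{-2}C_E-z^{-1}DE$ extends it to a $(TE)$-structure.

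\section{Differential equations}\label{diff}

A {\it differential system} $\Sigma$ is a finite set of equations for unknown functions $u_1,\dots,u_l$ of $s=(s_1,\dots,s_d)$. The equations are polynomial in the $u_i$ and their partial derivatives, with coefficients in $\C\{s\}$. The system is {\it linear} if these polynomials have degree at most one. Solutions are taken in $\C\{s\}^l$. We put $S:=(\C^{d+2},0)$, with coordinates $s_1,\dots,s_d$, $\rho=s_{d+1}$ and $\sigma=s_{d+2}$.

\begin{defn}
A matrix problem consists of a finite-dimensional vector space $P$ and $\End(P)$-valued $1$-forms $\mu_1,\dots,\mu_k$ on $S$. A solution is a map $G:S\to GL(P)$ with $G(0)=1$ such that all forms $G\mu_jG^{-1}$ are closed.
\end{defn}

With $\gamma:=G^{-1}dG$, the form $G\mu_jG^{-1}$ is closed if and only if
\begin{equation}\label{closed}
d\mu_j+[\gamma,\mu_j]=0.
\end{equation}

\begin{prop}\label{encode}
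For any differential system $\Sigma$ there are a matrix problem and linear forms $\ell_1,\dots,\ell_l$ on $\End(P)$, with $\ell_i(1)=0$, such that
$$
G\mapsto\bigl(\ell_i(G^{-1}\partial_\rho G)\bigr)_{1\leq i\leq l}
$$
maps the set of solutions of the matrix problem onto the set of solutions of $\Sigma$.
\end{prop}

\begin{proof}
The {\bf first step} lowers the order and the degree. We introduce new unknowns for the constant $1$, for the derivatives of the $u_i$ up to the order of $\Sigma$, and for the monomials in these derivatives up to the degree of $\Sigma$. This gives an equivalent system for $u=(u_1,\dots,u_m)$, of the form
\begin{equation}\label{normal}
\sum_i p_{\nu i}(s)u_i=r_\nu(s),\qquad \partial_bu_i=u_j,\qquad q(u,u)=0.
\end{equation}
Here $\nu$ runs through a finite set, the second equation is imposed for certain triples $(b,i,j)$ with $b\leq d$, and $q:\C^m\times\C^m\to\C^{m'}$ is a constant bilinear map. A relation $u_iu_{i'}=u_j$ is made homogeneous by multiplying its right side by the unknown which stands for $1$. If $\Sigma$ is linear we only add the derivatives, and $m'=0$.

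\medskip
The {\bf second step} passes to $S$. Consider the following equations for maps $f,f':S\to\C^m$ and $h:S\to\C^{m'}$ which vanish at $0$:
\begin{align}
\label{e1}&\partial_\rho f'=0,\qquad \partial_\rho h=0,\\
\label{e2}&\partial_\sigma f=0,\qquad \partial_\sigma\bigl(h-q(f,f')\bigr)=0,\\
\label{e3}&\partial_\rho f=\partial_\sigma f',\qquad
\partial_\rho\Bigl(\sum_ip_{\nu i}f_i-\rho r_\nu\Bigr)=0,\qquad
\partial_bf_i=\partial_\sigma(\rho f'_j),
\end{align}
with the same $\nu$ and $(b,i,j)$ as before. If $u$ solves (\ref{normal}), then $(f,f',h)=(\rho u,\sigma u,0)$ solves these equations.

Conversely, given a solution, put $u:=\partial_\rho f=\partial_\sigma f'$. By (\ref{e1}) and (\ref{e2}), $u$ is independent of $\rho$ and $\sigma$, and $\partial_\sigma h=q(f,u)$. Applying $\partial_\rho$ gives $q(u,u)=0$. The second equation in (\ref{e3}) and the $\rho$-derivative of the third give the other equations in (\ref{normal}).

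\medskip
The {\bf third step} expresses (\ref{e1})--(\ref{e3}) through modules. Let $\cB=\C\oplus\fn$ be the unital associative algebra with $\fn=\fu\oplus\fu'\oplus\C^{m'}$, $\fu=\fu'=\C^m$, and
$$
(f_1,f_1',h_1)(f_2,f_2',h_2):=(0,0,q(f_1,f_2')).
$$
Then $\fu$ is a left ideal and $\fu'$ is a right ideal. For $G=1+(f,f',h)$ we have $G^{-1}=1-(f,f',h-q(f,f'))$.

A {\it planar condition} on $G$ is given by two indices $a\neq b$, a finite-dimensional left $\cB$-module $W$ and a $W$-valued form $R=R_ads_a+R_bds_b$. It is the equation
$$
\partial_a(GR_b)=\partial_b(GR_a).
$$
We also allow right modules, with $RG^{-1}$ in place of $GR$.

Equations (\ref{e1}) are the planar condition in the directions $\rho,\sigma$ for the left module $\cB/\fu$ and $R=[1]\,d\sigma$. Equations (\ref{e2}) are the one for the right module $\cB/\fu'$ and $R=[1]\,d\rho$. Each scalar equation in (\ref{e3}) has the form
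$$
\partial_a\bigl(\chi+\varphi(f,f')\bigr)=\partial_b\bigl(\chi'+\varphi'(f,f')\bigr),
$$
where $\chi,\chi'$ are functions and $\varphi,\varphi':S\to(\fu\oplus\fu')^*$ satisfy $\partial_a\varphi=\partial_b\varphi'=0$. This is a planar condition for the left module $\C\oplus(\fu\oplus\fu')^*$, on which $G$ acts by $(\chi,\varphi)\mapsto(\chi+\varphi(f,f'),\varphi)$.

\medskip
The {\bf fourth step} replaces planar conditions by closedness. For each planar condition $(a,b,W,R)$ and each index $c\neq a,b$, we add a copy of $W$ to $\cB$. We regard it as a bimodule, with $\fn$ acting as zero on the side where no action was given. The product of any two added elements is zero. We obtain an algebra $\tilde\cB=\C\oplus\tilde\fn$, with $\tilde\fn$ nilpotent, and a projection $\tilde\cB\to\cB$. For each planar condition put
$$
\tilde W:=W\oplus\bigoplus_{c\neq a,b}\C\epsilon_c,\qquad
\tilde R:=R+\sum_{c\neq a,b}\epsilon_c\,ds_c .
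$$
The algebra $\tilde\cB$ acts on $W$ through $\cB$, and $x\in\tilde\fn$ sends $\epsilon_c$ to the component $x_c\in W$ of $x$ in the corresponding copy of $W$. This makes $\tilde W$ a $\tilde\cB$-module, on the same side as $W$.

Let $\tilde G=1+x:S\to1+\tilde\fn$ have projection $G$. For a left module,
$$
\tilde G\tilde R=GR+\sum_c x_c\,ds_c+\sum_c\epsilon_c\,ds_c .
$$
If this form is closed, then $G$ satisfies the planar condition. Conversely, if $G$ satisfies it, there is a unique $\Psi$ with $\partial_a\Psi=GR_a$, $\partial_b\Psi=GR_b$ and $\Psi=0$ on $\{s_a=s_b=0\}$. The functions $x_c:=\partial_c\Psi$ vanish at $0$ and make $\tilde G\tilde R$ closed. For a right module the same argument applies to $\tilde R\tilde G^{-1}$, with $-x_cG^{-1}$ in place of $x_c$. Different planar conditions use different components of $x$. Hence the solutions of (\ref{e1})--(\ref{e3}) are exactly the projections of the maps $\tilde G$, with $\tilde G(0)=1$, which make all these forms closed.

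\medskip
The {\bf fifth step} produces the matrix problem. Let $P$ be the direct sum of the following left $\tilde\cB$-modules: $\tilde\cB$ itself, $\C=\tilde\cB/\tilde\fn$, the left modules $\tilde W$, and the duals of the right modules $\tilde W$. We embed each $\tilde W$ in $\End(P)$, as $\Hom(\C,\tilde W)$ or as $\Hom(\tilde W^*,\C)$. Conjugation by $\tilde G$ then takes $\tilde R$ to $\tilde G\tilde R$ or $\tilde R\tilde G^{-1}$ respectively. As forms $\mu_j$ we take all $\tilde R$, together with $Q\,d\rho$ and $Q\,d\sigma$ for $Q$ in a basis of $\End_{\tilde\cB}(P)$.

Let $G:S\to GL(P)$ with $G(0)=1$. The forms $GQG^{-1}d\rho$ and $GQG^{-1}d\sigma$ are both closed if and only if $GQG^{-1}$ is constant, that is, $G$ commutes with $Q$. The centralizer of $\End_{\tilde\cB}(P)$ is $\tilde\cB$. Indeed, for $v\in P$ let $Q_v$ be $x\mapsto xv$ on the summand $\tilde\cB$ and zero on the others. If $G$ commutes with all $Q_v$, then $Gv=GQ_v(1)=Q_v(G1)=xv$, where $x$ is the $\tilde\cB$-component of $G1$.

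Therefore the solutions of the matrix problem are the maps $\tilde G$ of the fourth step, multiplied by scalar functions with value $1$ at $0$. Let $\ell_i$ be a linear form on $\End(P)$ which restricts on $\tilde\cB$ to the $i$-th coordinate of the summand $\fu$. It vanishes on $1$ and on $\tilde\fn^2$. Hence $\ell_i(G^{-1}\partial_\rho G)=\partial_\rho f_i=u_i$.
\end{proof}

For linear systems we need an infinitesimal version.

\begin{prop}\label{encode-lin}
For any linear system $\Sigma$ there are $\End(P)$-valued $1$-forms $\mu_j,\mu_j'$ $(1\leq j\leq k)$ on $S$ with the following properties.

i) The $\mu_j$ are closed and depend only on the homogeneous part of $\Sigma$. The $\mu'_j$ vanish if $\Sigma$ is homogeneous.

ii) $\Sigma$ has a solution if and only if there is $U:S\to\End(P)$ such that all forms $\mu_j'+[U,\mu_j]$ are closed.

iii) There is a decomposition $P=P^0\oplus P^1$ which is preserved by the $\mu_j$, while the $\mu'_j$ map $P^0$ to $P^1$ and $P^1$ to $0$.
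\end{prop}

\begin{proof}
The forms of Proposition \ref{encode} can be written as $\mu_j^0+\mu_j^1$, where $\mu^0_j$ belongs to the homogeneous system and $\mu_j^1$ is linear in the $r_\nu$. Let $G_0$ be the solution of the matrix problem $(\mu_j^0)$ constructed there from $u=0$. Put
$$
\mu_j:=G_0\mu^0_jG_0^{-1},\qquad \mu'_j:=G_0\mu_j^1G_0^{-1}.
$$
Then i) holds.

The proof of Proposition \ref{encode} remains valid with scalars in $\C[\varepsilon]/(\varepsilon^2)$, and its constructions commute with reduction modulo $\varepsilon$. We apply it to (\ref{normal}) with right sides $\varepsilon r_\nu$, whose matrix problem is $(\mu_j^0+\varepsilon\mu_j^1)$. We find that this system has a solution of the form $\varepsilon u$ if and only if the matrix problem has a solution of the form $(1+\varepsilon U)G_0$. The first condition says that $u$ solves $\Sigma$. The second says that $U(0)=0$ and all $\mu_j'+[U,\mu_j]$ are closed. Since the $\mu_j$ are closed, a constant may be added to $U$. This proves ii).

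To obtain iii), replace $P$ by $P\oplus P$, replace $\mu_j$ by $\mathrm{diag}(\mu_j,\mu_j)$, and put $\mu'_j$ in the lower left block. The condition in ii) splits into blocks, so its solvability does not change.
\end{proof}

\section{Rigid Higgs fields}\label{rigid}

We fix a matrix problem $(P,\mu_1,\dots,\mu_k)$ on $S$.

\begin{notation}\label{not-theta}{\rm
Let $J_1,\dots,J_5$ be disjoint sets with union $J$. The set $J_1$ consists of elements $a_1,\dots,a_k$ and two more. Each of the other sets has two elements. The elements of $J$ other than the $a_j$ are called {\it spare}. Let
$$
Y:=S\times(\C^2,0)\times(\C^J,0),
$$
with coordinates $y_a$, $a\in J_0\cup J$. Here $J_0$ indexes the coordinates of the first two factors, and $o,o'\in J_0$ index those of $\C^2$. We regard $S$ as a subspace of $Y$ and pull back forms from $S$ by the projection.

Put $N_0:=P\otimes\C^3$ and $N_1:=P^J$. The algebra $\End(P)$ acts on both spaces. For $a\in J$ let $\iota_a:P\to N_1$ be the inclusion of the $a$-th factor. The linear forms $(1,i,i^2)$ on $\C^3$, $1\leq i\leq 5$, define maps $\lambda_i:N_0\to P$. Any three of these forms are independent. We put $\lambda_0:=\lambda_5$.

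For a $k$-tuple $\mu'$ of $\End(P)$-valued $1$-forms on $S$ let $\theta[\mu']:=\sum_j\iota_{a_j}\mu'_j\lambda_5$. Define
\begin{equation}\label{theta}
\theta:=\theta[\mu]+\sum_{i=1}^5\sum_{a\in J_i}\iota_a\lambda_i\,dy_a .
\end{equation}
This is a $\Hom(N_0,N_1)$-valued $1$-form on $Y$. For $a\in J_0$ put $\iota_a:=\sum_j\iota_{a_j}\mu_j(\partial_a)$. Then $\theta_a=\iota_a\lambda_i$ for all $a\in J_i$, $0\leq i\leq5$, and $\theta_o=\theta_{o'}=0$.}
\end{notation}

The second summand in (\ref{theta}) commutes with the action of $\End(P)$.

\begin{lem}\label{rigidity}
i) An $N_0$-valued $1$-form $\beta$ on $Y$ with $\theta\wedge\beta=0$ is zero.

ii) Let $\alpha$ and $\omega$ be $1$-forms on $Y$, with values in $\End(N_0)$ and $\End(N_1)$, such that
\begin{equation}\label{aw}
d\theta[\mu']+\omega\wedge\theta+\theta\wedge\alpha=0
\end{equation}
for some $\mu'$. Then for each $b\in J_0$ there is $\gamma_b:Y\to\End(P)$ such that $\alpha_b=\gamma_b$ on $\ker\lambda_5$. The restriction $\gamma$ of $\sum_{b\in J_0}\gamma_bdy_b$ to $S$ satisfies
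$$
d\mu'_j+[\gamma,\mu_j]=0,\qquad 1\leq j\leq k.
$$
\end{lem}

\begin{proof}
Given any index $b$ and $1\leq i\leq 5$, we can choose a spare $a\in J_i$ with $a\neq b$. The $a$-th component of $\theta_a$ is $\lambda_i$ and that of $\theta_b$ is zero. Thus $\theta_a\beta_b=\theta_b\beta_a$ implies $\lambda_i\beta_b=0$ for all $i$. This proves i).

We turn to ii). If $a\in J$, the form $d\theta[\mu']$ vanishes on $(\partial_a,\partial_b)$, so
\begin{equation}\label{ab}
\omega_a\theta_b-\omega_b\theta_a+\theta_a\alpha_b-\theta_b\alpha_a=0 .
\end{equation}
Let $b\in J_{i'}$ with $0\leq i'\leq 5$, and choose $a\in J_i$ as above. Apply (\ref{ab}) to $n\in\ker\lambda_i\cap\ker\lambda_{i'}$ and take the $a$-th component. We obtain $\lambda_i\alpha_bn=0$. The choice $\lambda_i=\lambda_{i'}$ shows that $\alpha_b$ preserves $\ker\lambda_{i'}\cong P\otimes\C^2$. The other choices show that it preserves $P\otimes L$ for four distinct lines $L\subset\C^2$. In a suitable basis three of them are the two axes and the diagonal. Hence $\alpha_b$ acts on $\ker\lambda_{i'}$ through some $\gamma_b\in\End(P)$, and
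$$
\alpha_b=\gamma_b+\kappa_b\lambda_{i'},\qquad \kappa_b:Y\to\Hom(P,N_0).
$$

Define $K:Y\to\Hom(N_1,N_0)$ by $K\iota_a=\kappa_a$ for $a\in J$. Replacing $(\alpha,\omega)$ by $(\alpha-K\theta,\omega+\theta K)$ preserves (\ref{aw}) and all $\gamma_b$. So we may assume that $\kappa_a=0$ for $a\in J$.

For $a\in J_i$ with $2\leq i\leq4$, and $b\in J_1$, relation (\ref{ab}) reads
$$
(\omega_a\iota_b-\iota_b\gamma_a)\lambda_1=(\omega_b\iota_a-\iota_a\gamma_b)\lambda_i .
$$
Since $(\lambda_1,\lambda_i):N_0\to P^2$ is onto, both brackets vanish. In particular these $\omega_a$ preserve $P^{J_1}$.

For $a\in J_i$ with $1\leq i\leq4$, and $b\in J_0$, relation (\ref{ab}) reads
$$
(\omega_a\iota_b-\iota_b\gamma_a+\iota_a\lambda_i\kappa_b)\lambda_5=(\omega_b\iota_a-\iota_a\gamma_b)\lambda_i ,
$$
and again both brackets vanish. For $i=2,3,4$ the first two terms on the left take values in $P^{J_1}$ and the third in $P^{J_i}$. Hence $\lambda_i\kappa_b=0$ for these three values of $i$, and so $\kappa_b=0$. For $i=1$ the right bracket shows that $\omega_b=\gamma_b$ on $P^{J_1}$.

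Finally, evaluate (\ref{aw}) on $(\partial_b,\partial_{b'})$ with $b,b'\in J_0$. We may now replace both $\alpha$ and $\omega$ by $\gamma$. The $a_j$-th component becomes $(d\mu'_j+[\gamma,\mu_j])(\partial_b,\partial_{b'})\,\lambda_5=0$, which proves ii).
\end{proof}

\section{$(T)$-structures over $M_\Sigma$}\label{sect-T}

Let $\Sigma$ be a differential system. We take its matrix problem from Proposition \ref{encode} and the form $\theta$ from (\ref{theta}). Let $F=F_0\oplus F_1\oplus F_2$ be the polynomial ring in variables $p_a$, $a\in J_0\cup J$, modulo all monomials of degree three. We identify $Y$ with the germ of $F_1$, so that $\partial_a=p_a$. Put
$$
N:=N_0\oplus N_1,\qquad V:=F_2\oplus N_1,\qquad M_\Sigma:=(F\oplus N,0).
$$
The coordinates on $F_0,F_1,F_2,N_0,N_1$ are denoted by $t,y,v,\tau,w$. We regard $\theta_a$ as an endomorphism of $N$ which vanishes on $N_1$. On each tangent space $F\oplus N$ we keep the multiplication of $F$, with $e=1=\partial_t$ as the unit, and set
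\begin{equation}\label{mult}
p_a\circ n:=\theta_a(y)n\quad(n\in N),\qquad F_2\circ N=N\circ N=0.
\end{equation}
Let $E$ be $t\partial_t$ minus the radial vector field of $V$.

\begin{lem}
$M_\Sigma$ is a globally nilpotent $F$-manifold with Euler field $E$.
\end{lem}

\begin{proof}
Products of vectors from $F_1\oplus N_0\oplus V$ lie in $V$, and $V$ annihilates this subspace. This gives associativity and global nilpotency. Let $X,X'$ be coordinate fields other than $e$. The flow of $X\circ X'$ translates along $V$ by amounts which depend only on $y$, so it preserves $\circ$. The tensors $L_X(\circ)$ and $L_{X'}(\circ)$ take values in $V$. Hence both sides of (\ref{F}) vanish. For $X=e$, relation (\ref{F}) follows from $L_e(\circ)=0$. Finally, $[E,\cdot\,]$ acts on constant fields as $-1$ on $F_0$, as $0$ on $F_1\oplus N_0$ and as $1$ on $V$, and $E(y_a)=0$. This gives $L_E(\circ)=\circ$.
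\end{proof}

Choose $n_0\in\C^3$ on which the forms $\lambda_1,\lambda_5$ take the values $1,0$. For $B\in\End(F\oplus N)$, let $L_i(B)$ be the value of $\ell_i$ on the endomorphism $x\mapsto\lambda_1B_{N_0,N_0}(x\otimes n_0)$ of $P$. For a formal $(T)$-structure $\nabla$ over $M_\Sigma$, written as in (\ref{adapted}), we define
$$
u(\nabla):=\bigl(L_i(A(1)(\partial_\rho))\bigr)_{1\leq i\leq l}\in\C\{s\}^l,
$$
where all coordinates other than $s_1,\dots,s_d$ are set to zero. Our first main result is the following.

\begin{thm}\label{main-T}
i) For any holomorphic or formal $(T)$-structure $\nabla$ over $M_\Sigma$, the tuple $u(\nabla)$ is a solution of $\Sigma$.

ii) This tuple is a formal gauge invariant of $\nabla$.

iii) Every solution of $\Sigma$ equals $u(D+z^{-1}C)$ for some flat structure $D$ on $M_\Sigma$ compatible with $E$.

In particular, the solvability of $\Sigma$ is equivalent to the existence over $M_\Sigma$ of each of the following: a formal $(T)$-structure, a $(T)$-structure, a $(TE)$-structure, a flat structure.
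\end{thm}

\begin{proof}
To prove i), we pull back (\ref{f1}) and (\ref{f2}) to $Y$ and write $B$ for the pull-back of $A(1)$. On $Y$ the Higgs field is $C=p\oplus\theta$, where $p=\sum_ap_a\,dy_a$ acts on $F$ by multiplication. It vanishes on $V$, and $dC=d\theta[\mu]$.

\medskip
The {\bf first step} concerns the blocks of $B$ which start in $V$. The blocks of (\ref{f1}) from $V$ to $N_1$ and from $V$ to $F_1$ are $\theta\wedge B_{N_0,V}=0$ and $p\wedge B_{F_0,V}=0$. Lemma \ref{rigidity} i) and the independence of the $p_a$ give
\begin{equation}\label{BV}
B_{N_0,V}=0,\qquad B_{F_0,V}=0.
\end{equation}

\medskip
The {\bf second step} shows that there is $K:Y\to\Hom(N,F)$ with
\begin{equation}\label{BFN}
B_{F,N}\equiv pK-K\theta \pmod{F_2}.
\end{equation}
By (\ref{f1}), the form $B':=B_{F,N}$ satisfies
\begin{equation}\label{cocycle}
p_aB'_b-p_bB'_a+B'_a\theta_b-B'_b\theta_a=0.
\end{equation}
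Every form $pK-K\theta$ satisfies the same equation. Taking $(a,b)=(o,o')$ gives $p_oB'_{o'}=p_{o'}B'_o$. Comparing the terms of degrees one and two in $F$, we find $K_0:Y\to\Hom(N,F_0)$ with $B'_o\equiv p_oK_0$ modulo $F_2$. We subtract $pK_0-K_0\theta$ from $B'$. Then $B'_o$ takes values in $F_2$, and (\ref{cocycle}) gives
$$
p_oB'_b=-B'_o\theta_b\qquad\text{for all }b.
$$
Hence $B'_b$ has no component in $F_0$. The images of the $\theta_b$, $b\in J$, span $N_1$. So $B'_o=p_oK_1$ on $N_1$ for some $K_1:Y\to\Hom(N_1,F_1)$, which we extend by zero on $N_0$. Multiplication by $p_o$ is injective on $F_1$, so $B'_b\equiv-K_1\theta_b$ modulo $F_2$. Thus (\ref{BFN}) holds with $K=K_0+K_1$.

\medskip
The {\bf third step} produces a solution of the matrix problem. Put $\alpha:=B_{N_0,N_0}$ and $\omega:=B_{N_1,N_1}$. The block of (\ref{f1}) from $N_0$ to $N_1$ is (\ref{aw}) with $\mu'=\mu$. Lemma \ref{rigidity} ii) gives a form $\gamma$ on $S$ which satisfies (\ref{closed}). We claim that $\gamma$ is flat.

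Apply the gauge isomorphism $1-zK$ on $Y$. It changes only the block $B_{F,N}$ of $B$, and by (\ref{BFN}) this block then takes values in $F_2$. Together with (\ref{BV}), this shows that $(B\wedge B)_{N_0,N_0}=\alpha\wedge\alpha$. So (\ref{f2}) gives
$$
d\alpha+\alpha\wedge\alpha+A(2)_{N_0,N_1}\wedge\theta=0 .
$$
Evaluate on two directions from $J_0$ and restrict to $\ker\lambda_5$. The last term disappears, and we obtain $d\gamma+\gamma\wedge\gamma=0$. Hence $\gamma=G^{-1}dG$ for a unique $G$ with $G(0)=1$. By (\ref{closed}), $G$ solves the matrix problem. The components of $u(\nabla)$ are the functions $\ell_i(\gamma(\partial_\rho))$, so claim i) follows from Proposition \ref{encode}.

\medskip
To prove ii), we use (\ref{gauge}). The matrix $T(0)$ is the multiplication by $h_0(e+X)$, where $h_0$ is a nonvanishing function and $X$ takes values in $F_1\oplus N_0\oplus V$. Multiplication by $e+X$ preserves this subspace and is the identity on its quotient by $V$. Let $b\in J_0$ and $n\in\ker\lambda_5$, so that $C_bn=0$. By (\ref{BV}) and (\ref{BFN}),
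$$
B_bV\subset F_1\oplus V,\qquad B_bn\in\gamma_bn+F_1\oplus V .
$$
Hence the $N_0$-component of $T(0)^{-1}B_bT(0)n$ is $\gamma_bn$. That of $T(0)^{-1}\partial_bT(0)n$ is $(\partial_b\log h_0)n$. The last two terms of (\ref{gauge}) contribute nothing, because $C_b$ kills $n$ and takes values in $F_1\oplus V$. So $\gamma$ changes by a scalar form. Since $\ell_i(1)=0$, claim ii) follows.

\medskip
To prove iii), let $u$ solve $\Sigma$ and let $G$ be a solution of the matrix problem which is mapped to $u$. The form $G\theta G^{-1}$ is closed, say $G\theta G^{-1}=d\Theta$. Apart from the unit, the multiplication is the $V$-valued quadratic form on the $(y,\tau)$-space with components
$$
c'=\sum_{a,b}p_ap_b\,dy_a\,dy_b\quad\text{in }F_2,\qquad c''=2\theta\,d\tau\quad\text{in }N_1 .
$$
We keep $t,y,v$ and introduce new coordinates
$$
\tilde\tau=G\tau,\qquad \tilde w=Gw+H(y,\tau)v,
$$
where $H$ takes values in $\Hom(F_2,N_1)$. In these coordinates the multiplication is given in the same way by the components $c'$ and $Gc''+Hc'$.

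The form $c'$ is the Hessian of $\frac12(\sum_a y_ap_a)^2$. The form $Gc''=2\,d\Theta\,(d\tilde\tau-dG\,\tau)$ differs from the Hessian of $\Theta\tilde\tau$, taken in the coordinates $(y,\tilde\tau)$, by a quadratic form in the $dy_a$ with coefficients linear in $\tau$. So there is a unique $H$, linear in $\tau$, for which $Gc''+Hc'$ equals this Hessian. With this choice, the trivial connection $D$ of the new coordinates is potential, and it is a flat structure. The field $E$ has the same linear expression in both coordinate systems, so $D$ is compatible with $E$.

Along $Y$ the Jacobian matrix of the coordinate change is block diagonal, with block $G$ on $N_0$. Hence $\alpha=G^{-1}dG$ for the $(T)$-structure $D+z^{-1}C$, and its invariant is $u$.
\end{proof}

\begin{rem}{\rm Suppose that $\Sigma$ consists of $du=0$ and polynomial equations in $u$. Then the invariant $u(\nabla)$ of the $(TE)$-structures over $M_\Sigma$ ranges over a prescribed affine variety. In the same way it can be made to range over the local analytic solutions of the vacuum Einstein equations.}
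\end{rem}

\section{Frobenius metrics on $M'_\Sigma$}\label{sect-F}

The tangent algebras of $M_\Sigma$ are not Frobenius algebras, so we need a second construction. Let $Z=(\C^n,0)$ have coordinates $x^a$. Let $\Phi$ be a function on $Z$, with third derivatives $\Phi_{abc}$, and let $\Gamma$ be a symmetric $2$-tensor on $Z$. We denote by $M(\Phi,\Gamma)$ the germ $(\C^{2n+2},0)$ with coordinates $t,x^a,\xi_a,t'$, coordinate fields $e,\partial_a,\partial^a,\partial'$, unit $e$, and
\begin{equation}\label{CY}
\partial_a\circ\partial_b=\sum_c\Phi_{abc}\,\partial^c+\Gamma_{ab}\,\partial',\qquad \partial_a\circ\partial^b=\delta_a^b\,\partial' .
\end{equation}
The remaining products of coordinate fields other than $e$ are zero. We assume that the $x^a$ carry integer weights $w_a$ for which $\Phi$ has weight $0$ and the tensor $\Gamma$ has weight $-1$. We put
\begin{align*}
g_0&:=2\,dt\,dt'+2\sum_a dx^a\,d\xi_a+\Gamma,\\
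E&:=t\,e+\sum_aw_ax^a\partial_a-\sum_a(1+w_a)\xi_a\partial^a-2t'\partial' .
\end{align*}
A symmetric $2$-tensor on $Z$ is called {\it trivial} if its components are
\begin{equation}\label{trivial}
\partial_a\eta_b+\partial_b\eta_a+\sum_c\zeta^c\Phi_{abc}
\end{equation}
for a $1$-form $\eta$ and a vector field $\zeta$ on $Z$.

\begin{lem}\label{CYlem}
i) $M(\Phi,\Gamma)$ is a globally nilpotent $F$-manifold with Euler field $E$. The metric $g_0$ is multiplication invariant and $L_Eg_0=-g_0$. Its Levi-Civita connection $D^0$ is potential and $D^0e=0$. If $\Gamma=0$, then $g_0$ is a Frobenius metric.

ii) If $\Gamma$ is trivial, then $M(\Phi,\Gamma)$ and $M(\Phi,0)$ are isomorphic as $F$-manifolds with Euler fields.
\end{lem}

\begin{proof}
The multiplication is associative because $(\partial_a\circ\partial_b)\circ\partial_c=\Phi_{abc}\partial'$, and it is clearly globally nilpotent. We have $g_0(X,X')=dt'(X\circ X')$, so $g_0$ is invariant. The only nonzero covariant derivatives of coordinate fields are
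\begin{equation}\label{LC}
D^0_{\partial_a}\partial_b=\frac12\sum_c(\partial_a\Gamma_{bc}+\partial_b\Gamma_{ac}-\partial_c\Gamma_{ab})\,\partial^c .
\end{equation}
So $e$, $dt$, $dt'$ and the $dx^a$ are parallel. The symmetric tensor $g_0(X\circ X',X'')$ corresponds to the cubic form
$$
3\,dt\,g_0-3\,dt^2dt'+\sum_{a,b,c}\Phi_{abc}\,dx^adx^bdx^c .
$$
Its covariant derivative is the tensor of fourth derivatives of $\Phi$, which is symmetric. Thus $D^0$ is potential and (\ref{F}) holds. With respect to $E$, the cubic form has weight $0$ and $g_0$ has weight $-1$. Hence $E$ is an Euler field. If $\Gamma=0$, then $g_0$ is constant. This proves i).

The substitution $\tilde\xi_a=\xi_a+\eta_a(x)$ preserves the shape (\ref{CY}) and subtracts $\partial_a\eta_b+\partial_b\eta_a$ from $\Gamma_{ab}$. The substitution $\tilde t'=t'-\sum_c\zeta^c(x)\xi_c$ preserves it too, and subtracts $\sum_c\zeta^c\Phi_{abc}$. If $\Gamma$ has the form (\ref{trivial}), we may assume that $\eta(0)=0$. Taking homogeneous components, we may also assume that $\eta$ and $\zeta$ have weight $-1$. Then both substitutions preserve $E$, and ii) follows.
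\end{proof}

The next lemma says that a Frobenius metric leaves no freedom in $A(1)$, up to gauge.

\begin{lem}\label{first-order}
If $M(\Phi,\Gamma)$ has a Frobenius metric, then it has a formal $(T)$-structure for which $A(1)$ is the connection matrix of $D^0$.
\end{lem}

\begin{proof}
Let $g$ be a Frobenius metric with Levi-Civita connection $D$. Both $g$ and $g_0$ are invariant, so $g_0^{-1}g$ is the multiplication by an invertible vector field. This field is a nonvanishing function times $e$, plus a nilpotent field. Hence it has a square root $h$, and $g(X,X')=g_0(h\circ X,h\circ X')$. The connection $D':=C_hDC_h^{-1}$ preserves $g_0$, and $D'+z^{-1}C$ is a $(T)$-structure.

The difference $B:=D'-D^0$ takes values in $g_0$-skew endomorphisms. By (\ref{f1}) and the potentiality of $D^0$, it satisfies $[C,B]=0$. Put $KX:=B_Xe$. Applying $[C,B](X,X')=0$ to $e$ gives
\begin{equation}\label{sym}
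B_XX'+X\circ KX'=B_{X'}X+X'\circ KX .
\end{equation}
Pair this with $e$ and use $g_0(B_XX',e)=-g_0(X',KX)$. We find that $K$ is $g_0$-symmetric. Hence $\tilde B_X:=B_X+C_XK-KC_X$ is skew. By (\ref{sym}), $\tilde B_XX'$ is symmetric in $X,X'$. So the tensor $g_0(\tilde B_XX',X'')$ is symmetric in its first two arguments and skew in its last two, and therefore vanishes. By (\ref{gauge}), the gauge isomorphism $1+zK$ takes $D'+z^{-1}C$ to the required structure.
\end{proof}

Now let $\Sigma$ be a linear system. We take $\mu,\mu'$ from Proposition \ref{encode-lin}, define $\theta$ by (\ref{theta}), and put $\theta':=\theta[\mu']$. The form $\theta$ is closed, so $\theta=d\Theta$ with $\Theta(0)=0$. Let $Z$ be the germ of $Y\times N_0\times N_1^*\times F_2^*$, with coordinates $(y,\tau,\phi,\phi')$ and with $F_2$ as in Section \ref{sect-T}. We define
$$
\Phi:=\phi(\Theta\tau)+\frac12\,\phi'\Bigl(\bigl(\sum_ay_ap_a\bigr)^2\Bigr),\qquad
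\Gamma:=-4\,\phi(\theta'd\tau),\qquad M'_\Sigma:=M(\Phi,\Gamma).
$$
The coordinates $y$ and $\phi'$ have weight $0$. The components of $\tau$ and $\phi$ which belong to $P^i$ have weights $i$ and $-i$ respectively. By Proposition \ref{encode-lin} iii), $\Phi$ has weight $0$ and $\Gamma$ has weight $-1$. If $\Sigma_0$ is the homogeneous system which belongs to $\Sigma$, then $M'_{\Sigma_0}=M(\Phi,0)$.

By Lemma \ref{CYlem} i), the metric $g_0$ on $M'_\Sigma$ satisfies all axioms of a Frobenius manifold with Euler field, except possibly flatness. Our second main result is the following.

\begin{thm}\label{main-F}
For a linear system $\Sigma$ the following statements are equivalent.

i) $\Sigma$ has a solution.

ii) $M'_\Sigma$ has a Frobenius metric.

iii) $M'_\Sigma$ has a Frobenius metric $g$ with $L_Eg=-g$.

iv) The germs of $F$-manifolds $M'_\Sigma$ and $M'_{\Sigma_0}$ are isomorphic.
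\end{thm}

\begin{proof}
Each of iii) and iv) implies ii). To deduce iii) and iv) from i) it suffices, by Lemma \ref{CYlem}, to show that $\Gamma$ is trivial. Let $U$ be as in Proposition \ref{encode-lin} ii). The form $\theta'+U\theta-\theta U=\theta[\mu'+[U,\mu]]$ is closed, so
\begin{equation}\label{three}
\theta'=d\Theta'-U\theta+\theta U
\end{equation}
for some $\Theta':Y\to\Hom(N_0,N_1)$. We write $\equiv$ for congruence modulo trivial tensors.

Taking $\zeta$ along $F_2^*$ in (\ref{trivial}), we see that every quadratic form in the $dy_a$, with arbitrary functions on $Z$ as coefficients, is trivial. Taking $\zeta=\phi U$ along $N_1^*$, and $\zeta=U\tau$ along $N_0$, we obtain
\begin{equation}\label{t1}
\phi(U\theta\,d\tau)\equiv0,\qquad d\phi(\theta U\tau)\equiv0 .
\end{equation}
For any $\Hom(N_0,N_1)$-valued $1$-form $\psi$ on $Y$, the choice $\eta=\phi(\psi\tau)$ gives
\begin{equation}\label{t2}
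\phi(\psi\,d\tau)+d\phi(\psi\tau)\equiv0 .
\end{equation}
The choice $\eta=\phi(\Theta'd\tau)-d\phi(\Theta'\tau)$ gives
\begin{equation}\label{t3}
\phi(d\Theta'\,d\tau)-d\phi(d\Theta'\,\tau)\equiv0 .
\end{equation}
Here $d\phi(\,\cdot\,)$ always denotes the pairing with the $N_1^*$-valued form $d\phi$. By (\ref{t1})--(\ref{t3}), the tensor $\phi(\psi\,d\tau)$ is trivial for $\psi=U\theta$, $\theta U$ and $d\Theta'$. By (\ref{three}), $\Gamma$ is trivial.

\medskip
It remains to prove that ii) implies i). We take the formal $(T)$-structure of Lemma \ref{first-order} and pull it back to $Y$, that is, we set all coordinates other than $y$ to zero. Identify $N_0$ with the span of the coordinate fields of $\tau$. Identify $N_1$ with the span of those fields $\partial^c$ for which $x^c$ is a component of $\phi$. Let $N'$ be the span of all the other coordinate fields.

We have $\Gamma(\partial/\partial y_a,n)=-2\phi(\theta'_an)$ for $n\in N_0$, and $\Gamma$ has no other components. Evaluating (\ref{CY}) and (\ref{LC}) at $\tau=\phi=0$, we find that the pull-backs of $C$ and $A(1)$ preserve both $N=N_0\oplus N_1$ and $N'$, and that
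$$
C|_N=\theta,\qquad A(1)|_N=\theta' .
$$
Put $\alpha:=A(2)_{N_0,N_0}$ and $\omega:=A(2)_{N_1,N_1}$. The block of (\ref{f2}) from $N_0$ to $N_1$ is exactly (\ref{aw}). Lemma \ref{rigidity} ii) gives a form $\gamma$ on $S$ with $d\mu_j'+[\gamma,\mu_j]=0$. The block of (\ref{f3}) from $N_0$ to $N_0$ is
$$
d\alpha+A(2)_{N_0,N_1}\wedge\theta'+A(3)_{N_0,N_1}\wedge\theta=0 .
$$
Evaluate on two directions from $J_0$ and restrict to $\ker\lambda_5$. The last two terms disappear, so $d\gamma=0$. Write $\gamma=dU$. Then
$$
d\bigl(\mu'_j+[U,\mu_j]\bigr)=d\mu_j'+[\gamma,\mu_j]=0,
$$
and $\Sigma$ has a solution by Proposition \ref{encode-lin} ii).
\end{proof}

\section{Undecidability and divergence}\label{conseq}

We record two features of the constructions.

\begin{rem}\label{features}{\rm
i) The algebras, modules and linear maps chosen above are defined over $\mathbb Q$ and do not depend on the functions $p_{\nu i},r_\nu$ in (\ref{normal}). These functions enter only through ring operations, differentiation and integration. The inversion of $G_0$ is no exception, since $G_0$ is unipotent. So if the coefficients of $\Sigma$ are polynomials over $\mathbb Q$ in $s$ and a parameter, then the structure constants of $M_\Sigma$ and $M'_\Sigma$ are polynomials over $\mathbb Q$ in the coordinates and the parameter. The dimensions and the Euler fields do not depend on the parameter.

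ii) Besides linear algebra, the proofs use only the Poincar\'e lemma and the integration of flat connections. They remain valid if all convergent power series, including the solutions of $\Sigma$, are replaced by formal power series in the coordinates. We then speak of structures {\it over the completion}.}
\end{rem}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. It states that for every recursively enumerable set $\mathcal E\subset\mathbb Z_{\geq0}$ there is a polynomial $Q\in\mathbb Z[m,k_1,\dots,k_d]$ such that $m\in\mathcal E$ if and only if $Q(m,k)=0$ for some $k\in\mathbb Z_{\geq0}^d$.

\begin{thm}\label{undec}
Let $\mathcal E\subset\mathbb Z_{\geq0}$ be recursively enumerable. There are two families $M_m$ and $M_m'$ of germs of $F$-manifolds with Euler fields, each of fixed dimension, whose structure constants are polynomials over $\mathbb Q$ in $m$ and the coordinates, with the following properties for $m\in\mathbb Z_{\geq0}$.

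i) If $m\notin\mathcal E$, then $M_m$ has a flat structure compatible with its Euler field, hence a $(TE)$-structure. If $m\in\mathcal E$, it has no formal $(T)$-structure, even over the completion.

ii) All tangent algebras of $M'_m$ are Frobenius algebras. If $m\notin\mathcal E$, then $M'_m$ underlies a Frobenius manifold with the given Euler field. If $m\in\mathcal E$, it has no Frobenius metric, even over the completion.

Consequently, no algorithm decides whether a polynomial germ of $F$-manifolds over $\mathbb Q$ carries a $(T)$-structure, a $(TE)$-structure, a flat structure or a Frobenius metric. No algorithm decides whether two such germs are isomorphic.
\end{thm}

\begin{proof}
Following \cite{DL}, let $\Sigma_m$ be the linear equation
$$
(1-s_1)\cdots(1-s_d)\;Q(m,s_1\partial_1,\dots,s_d\partial_d)\,u=1 .
$$
For $u=\sum_k c_ks^k$ it says that $Q(m,k)c_k=1$ for all $k\in\mathbb Z_{\geq0}^d$. If $m\in\mathcal E$, there is no formal solution. If $m\notin\mathcal E$, every $Q(m,k)$ is a nonzero integer. Then the unique formal solution has $|c_k|\leq1$ and converges. Claims i) and ii) follow for $M_m:=M_{\Sigma_m}$ and $M'_m:=M'_{\Sigma_m}$ from Theorems \ref{main-T} and \ref{main-F} and Remark \ref{features}. For the last assertions take $\mathcal E$ non-recursive, and use Theorem \ref{main-F} iv) for the isomorphism problem.
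\end{proof}

\begin{thm}\label{div}
i) There is a polynomial germ of $F$-manifolds with Euler field which has a flat structure over its completion, but has no $(T)$-structure and no holomorphic flat structure.

ii) There is a polynomial germ of $F$-manifolds with Euler field which has a Frobenius metric over its completion, but has no holomorphic Frobenius metric.

Moreover, every finite jet at $0$ of the multiplication in i), respectively ii), is the jet of the multiplication of an $F$-manifold with a holomorphic flat structure, respectively a holomorphic Frobenius metric.
\end{thm}

\begin{proof}
Let $\Sigma$ be Euler's equation $u-s^2\partial_su=s$. Its only formal solution is the divergent series $\sum_{k\geq1}(k-1)!\,s^k$. So $M_\Sigma$ and $M'_\Sigma$ have the properties in i) and ii), by Theorems \ref{main-T} and \ref{main-F} and Remark \ref{features}.

If the right side is replaced by $s-n!\,s^{n+1}$, then the $n$-th partial sum of the series is a solution. The right side of the equation enters the structure constants linearly and without derivatives. Hence they change only by multiples of $s^{n+1}$, which proves the last assertion.
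\end{proof}

\begin{rem}{\rm By Theorem \ref{div}, no collection of differential identities for the multiplication characterizes the $F$-manifolds with a flat structure. The same holds for Frobenius metrics, even among $F$-manifolds with Frobenius tangent algebras. The dimensions of our examples are large, and we do not know the least dimension in which either existence problem is undecidable. We also do not know whether these problems are decidable for generically semisimple germs, to which our constructions do not apply.}
\end{rem}

\end{document}
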